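\documentclass[a4paper,12pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\Gt}{\widetilde G}
\newtheorem{lemma}{Lemma}

\title{All double-trace thermal coefficients from convergent sums of stress-tensor data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study the Euclidean two-point function of a scalar of generic dimension in the state dual to the AdS$_5$ black brane. We prove that every double-trace OPE coefficient, of any twist and spin, is the sum of an explicit, absolutely convergent series built from multi-stress-tensor coefficients. The series includes the zero Matsubara mode, which earlier spin-resolved computations took from a separate solution of the bulk equation. No Borel--Pad\'e step is needed. The main ingredient is a proof that, at each order in the spatial separation, the stress-tensor sector continues to the $\tau$ plane cut radially outwards from the four bouncing points and decays exponentially along the real axis. Both OPE sectors therefore converge for $|\tau|<\beta/\sqrt2$ at each such order. We also prove that at any fixed real momentum the $1/n$ expansion of the Fourier coefficients Borel sums to the exact answer for every $n\geq1$.
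}

\begin{document}
\maketitle

\section{Introduction}

Thermal correlators of holographic field theories are computed by wave equations on AdS black holes \cite{Maldacena,Witten}. Some of their short-distance data follow from an expansion near the AdS boundary, while the rest depend on regularity at the horizon. This paper shows how to obtain the second set of data from the first.

We consider $G_E(\tau,x)=\langle\mathcal O(\tau,x)\mathcal O(0,0)\rangle_\beta$ on $S^1_\beta\times\mathbb R^3$, where $\mathcal O$ is dual to a minimally coupled scalar on planar Schwarzschild--AdS$_5$. Throughout, $\Delta>2$ and $2\Delta\notin\mathbb Z$, and we use units in which $\beta=\pi$. Let $G_\ell(\tau)$ be the coefficient of $x^{2\ell}$ in the Taylor expansion of $G_E$ about $x=0$. The operator product expansion (OPE) reads
\be
G_\ell(\tau)=g_\ell(\tau)+\sum_{q\geq0}b_{q,\ell}\,\tau^{2q},\qquad
g_\ell(\tau)=\tau^{-2\Delta-2\ell}\sum_{m\geq0}a_{m,\ell}\,\tau^{4m}.\label{OPE}
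\ee
The $a_{m,\ell}$ form the stress-tensor sector and are given by a near-boundary recursion \cite{FH}. The $b_{q,\ell}$ form the double-trace sector. A finite change of basis turns them into the coefficients of the operators $[\mathcal{OO}]_{n,J}$. The large-order behaviour of the computed $a_{m,0}$ indicates singularities at the bouncing points \cite{PSW,CLPV}
\be
\tau_j=\frac{\beta}{\sqrt2}\,e^{i\pi(1+2j)/4},\qquad j=1,2,3,4,
\ee
which are associated with geodesics that approach the black hole singularity \cite{FHKS,FL}.

Our starting point is the work of Arnaudo and Withers \cite{AW}. At zero spatial momentum they wrote the double-trace coefficients as Borel--Pad\'e sums of stress-tensor data, with the zero Matsubara mode supplied by a separate bulk solution. Their evidence that Borel summation is exact was numerical. Grassi and Jia \cite{GJ} have since derived Borel reconstruction at fixed timelike $k/\omega$ from exact WKB and an inspection of Stokes graphs; see also \cite{JR1,JR2}. They leave open the relation to position space and to double-trace data. At fixed momentum, the short-time expansion of the retarded correlator has been used to obtain bouncing singularities \cite{ACCM}, quasinormal modes \cite{AIKW} and transport coefficients \cite{transport}.

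In position space, the dispersion relation of \cite{Barrat} determines the correlator at $x=0$ up to a constant, and \cite{BGP1,BGP2} computed the spin-summed holographic data from the KMS condition. Spin-resolved data were obtained in \cite{NPS} from subtracted momentum integrals of the full bulk solution. They were also obtained in \cite{BGP3} from a Borel--Pad\'e image sum. That sum leaves a function of $x$ undetermined, which \cite{BGP3} fix by solving the zero-frequency bulk equation. Both spin-resolved methods thus need input beyond the $a_{m,\ell}$.

We prove three statements, valid for all $q,\ell\geq0$. First, $\tau^{2\Delta+2\ell}g_\ell(\tau)$ converges near the origin and extends holomorphically to the cut plane
\be
\mathcal D=\mathbb C\setminus\bigcup_{j=1}^4\tau_j\,[1,\infty),\label{cutplane}
\ee
and $g_\ell(\tau)$ decays exponentially as $\tau\to+\infty$. Second,
\be
b_{q,\ell}=\frac{2(-1)^{q+\ell}\sin\pi\Delta}{\pi\,(2q)!}\;\fp\int_0^\infty g_\ell(t)\,\partial_t^{2q}\coth t\;dt,\label{mainint}
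\ee
where f.p.\ is the Hadamard finite part.\footnote{Whenever we use it, the integrand has an expansion in non-integer powers at the divergent endpoint. One cuts the integral off and drops the divergent powers of the cutoff. The result is unchanged by an analytic change of variable at that endpoint, or by rotating the contour within a sector where the expansion is uniform.} Third, define numbers $r_{j,\ell}$ and integers $K_{q,i}$ by
\be
\frac{u^{2\Delta+2\ell}}{1-u^2}\,g_\ell(\operatorname{artanh}u)=\sum_{j\geq0}r_{j,\ell}\,u^{2j},\qquad
\big[(1-u^2)\partial_u\big]^{2q}\frac1u=\sum_{i=0}^q\frac{K_{q,i}}{u^{2i+1}}.\label{rdef}
\ee
Each $r_{j,\ell}$ is a finite linear combination of the $a_{m,\ell}$ with $m\leq j/2$. Then
\be
\boxed{\;b_{q,\ell}=\frac{(-1)^{q+\ell}}{(2q)!}\,\frac{\sin\pi\Delta}{\pi}\sum_{j=0}^\infty r_{j,\ell}\sum_{i=0}^q\frac{K_{q,i}}{j-i-\ell-\Delta}\;}\label{mainsum}
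\ee
and the series converges absolutely.

The proof borrows three known ideas. These are the Laplace representation of Weyl functions \cite{Simon}, analyticity under complex dilations \cite{AC}, and conformal mapping of a Borel plane \cite{LZ}. The main difficulty is that position space involves an integral over all $k/\omega$. We therefore need estimates which remain uniform as this ratio diverges and a turning point collides with the horizon.

Section \ref{sec:warm} illustrates the mechanism in a toy model. Section \ref{sec:fourier} establishes the uniform estimates, section \ref{sec:analytic} uses them to prove the first statement, and section \ref{sec:ope} derives \eqref{mainint} and \eqref{mainsum}. Section \ref{sec:outlook} discusses what remains open. Two lemmas are proved in the appendices.

\section{A warm up example: a damped power law}\label{sec:warm}

Take Fourier coefficients $H(|\zeta_n|)$ at the Matsubara frequencies $\zeta_n=2n$, where for $\gamma>0$ and non-integer $\alpha>1$
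\be
H(\zeta)=(\zeta+\gamma)^{\alpha-1}=\fp\int_0^\infty e^{-\zeta t}\rho(t)\,dt,\qquad\rho(t)=\frac{t^{-\alpha}e^{-\gamma t}}{\Gamma(1-\alpha)}.
\ee
The large-$\zeta$ expansion of $H$ is equivalent to the small-$t$ expansion of $\rho$. The Fourier series converges as a distribution. We can sum it with the Poisson kernel
\be
\mathcal P(t,\tau)=\sum_{n\in\mathbb Z}e^{-|\zeta_n|t+i\zeta_n\tau}=\tfrac12\coth(t+i\tau)+\tfrac12\coth(t-i\tau).
\ee
An Abel regulator $e^{-\epsilon|\zeta_n|}$ replaces $t$ by $t+\epsilon$ in the kernel. For $0<\tau<\pi$ the kernel is smooth at $t=0$, so the regulator can be removed, giving
\be
\frac1\pi\sum_nH(|\zeta_n|)e^{i\zeta_n\tau}=\frac1\pi\,\fp\int_0^\infty\rho(t)\,\mathcal P(t,\tau)\,dt.\label{poisson}
\ee

The zero mode is $\fp\int_0^\infty\rho\,dt=\gamma^{\alpha-1}$. If we expand $\rho$ in powers of $t$ before integrating, every term is a scaleless integral and the zero mode is lost. If we first sum the expansion and continue it to all $t>0$, the zero mode is recovered. We will show that the same is true for the black brane at every order in $x^2$.

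\section{Fourier coefficients at complex momenta}\label{sec:fourier}

The metric is $ds^2=z^{-2}(f\,d\tau^2+dz^2/f+d\vec x^2)$ with $f=1-z^4$. A mode of Euclidean frequency $\zeta$ and momentum $k$ obeys
\be
z^3f\,\partial_z\big(z^{-3}f\,\partial_z\phi\big)=\Big(\zeta^2+k^2f+\Delta(\Delta-4)\frac f{z^2}\Big)\phi.\label{radial}
\ee
The regular solution is $(1-z)^{\zeta/4}$ times a function that is holomorphic and equal to one at $z=1$. Near the boundary it is $Az^{4-\Delta}(1+\ldots)+Bz^\Delta(1+\ldots)$, where $A$ and $B$ are holomorphic in $(\zeta,k^2)$ for $\zeta\neq-2,-4,\ldots$. With $\nu=\Delta-2$, the correlator is the distribution
\be
G_E(\tau,x)=\frac1\pi\sum_n\int\frac{d^3k}{(2\pi)^3}\,\Gt(|\zeta_n|,k)\,e^{i\zeta_n\tau+i\vec k\cdot\vec x},\qquad\Gt(\zeta,k)=2\nu\frac BA.\label{GE}
\ee

\subsection{A region free of poles}\label{sec:nopoles}

The usual flux argument shows that $A\neq0$ if $\re\zeta\geq0$, $\im\zeta\geq0$ and $\im k^2\geq0$. By conjugation the same holds with both imaginary parts non-positive.

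Suppose that $A=0$. Multiplying \eqref{radial} by $\bar\phi/(z^3f)$ and integrating the imaginary part gives
\be
-\im\zeta\,\lim_{z\to1}|\phi|^2=\int_0^1\Big(\frac{\im\zeta^2}f+\im k^2\Big)|\phi|^2\frac{dz}{z^3}.
\ee
Here and below we use this only for $|\arg k|<\pi/2$ or $k=0$, and we restrict the claim to that range. Both sides must vanish, which forces $\zeta\geq0$ and $k\geq0$. Now $\phi_0=z^\Delta\,{}_2F_1(\frac\Delta4,\frac\Delta4;\frac\Delta2;z^4)$ solves \eqref{radial} at $\zeta=k=0$. It is positive on $(0,1)$ and diverges at $z=1$. The identity
\be
\big(z^{-3}f\phi_0^2\,(\phi/\phi_0)'\big)'=z^{-3}(\zeta^2/f+k^2)\,\phi_0\phi
\ee
implies $\phi/B\geq\phi_0$, which contradicts regularity.

\subsection{The near-boundary problem}

Introduce
\be
\kappa=\frac k\zeta,\qquad\mu=(1+\kappa^2)^{-1/2},\qquad p=\frac\zeta\mu,\qquad c=\frac{k^2}{p^2}=1-\mu^2,
\ee
so that $p^2=\zeta^2+k^2$. The Liouville transformation
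\be
v=\sqrt{1-cz^4}=\mu\sqrt{1+\kappa^2f},\qquad y=\int_0^z\frac{v\,dz}f,\qquad\psi=h\phi,\qquad h=\frac{v^{1/2}}{z^{3/2}}\label{liouville}
\ee
preserves $A$ and $B$, and turns \eqref{radial} into
\be
\partial_y^2\psi=(p^2+V)\psi,\qquad V=\frac{\partial_y^2h}h+\frac{\Delta(\Delta-4)f}{z^2v^2}=\frac{\nu^2-\frac14}{y^2}+U(y).\label{schr}
\ee
Fix $L_0>0$ so small that $U$ is holomorphic for $|y|\leq2L_0$ and $|c|\leq2$. The following statement about a general potential of this type is proved in appendix \ref{app:local}.

\begin{lemma}\label{lem:local}
Let $V=(\nu^2-\frac14)y^{-2}+U$ with $U$ holomorphic near $[0,L]$. Write a nonzero solution of $\psi''=(P^2+V)\psi$ as $Ay^{1/2-\nu}(1+\ldots)+By^{1/2+\nu}(1+\ldots)$, and call it recessive at $L$ if $|\psi'+P\psi|\leq|P\psi|$ there. There is a function $F(s)=\sum_jF^{(j)}s^j$, holomorphic near $[0,2L)$ and determined by the germ of $U$ at $0$, with the following properties.
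\begin{enumerate}
\item For $|\arg P|\leq\frac\pi2-\delta$ and $|P|$ large, every solution recessive at $L$ has $A\neq0$, and for all $J\geq0$
\[
\Big|2\nu\frac BA-\sum_{j<J}\Gamma(j-2\nu)F^{(j)}P^{2\nu-j}\Big|\leq C^{J+1}J!\,|P|^{2\nu-J}.
\]
\item Replacing $V(y)$ by $\lambda^2V(\lambda y)$, $\lambda\in\mathbb C$, replaces the germ $F(s)$ by $F(\lambda s)$.
\item If $U$ depends holomorphically on parameters then so does $F$, and the estimates are locally uniform in them.
\end{enumerate}
\end{lemma}

For the potential \eqref{schr}, rescaling $z$ shows that $\lambda^2U(\lambda y)$ is a holomorphic function of the pair $(\lambda^4,c\lambda^4)$ near the origin. Properties 2 and 3 then give
\be
F(s,c)=\sum_{m\geq0}F_m(c)\,s^{4m},
\ee
where $F_m$ is a polynomial of degree at most $m$.

\subsection{Uniform asymptotic expansion}\label{sec:uniform}

To apply lemma \ref{lem:local} we must show that the regular solution is recessive. We transport it from the horizon along a straight ray in the $y$ plane. The next statement, proved in appendix \ref{app:rays}, provides the rays.

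\begin{lemma}\label{lem:rays}
Let $|\theta|\leq\frac\pi4$ and $\kappa\in e^{-i\theta}[0,\infty)$. Let $z(w)$ be the curve starting at $z=0$ on which $y=\mu e^{-i\theta}w$, $w\geq0$.
\begin{enumerate}
\item Unless $|\theta|=\frac\pi4$ and $\kappa=0$, the curve exists for all $w>0$, avoids the zeros of $v$, and tends to $z=1$. It stays in an open sector with vertex $z=0$ in which $z=1$ is the only singular point of \eqref{radial}. In the excluded case it is the ray $\arg z=-\theta$, and exists for $w<\pi/(2\sqrt2)$.
\item For fixed $|\theta|<\frac\pi4$ we have $|V|\leq C|\mu|^{-2}$ on the part $|y|\geq L_0$, with $C$ independent of $\kappa$.
\end{enumerate}
\end{lemma}

We claim that $A\neq0$ and that, for all $N$,
\be
\Big|\Gt(\zeta,k)-\sum_{m<N}\Gamma(4m-2\nu)F_m(c)\,p^{2\nu-4m}\Big|\leq C^{N+1}(4N)!\,|p|^{2\nu-4N},\label{gevrey}
\ee
uniformly in each of the following regions, with $C$ and $M$ depending on the region:
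\begin{itemize}
\item[(a)] $\kappa\in e^{-i\theta}[0,\infty)$, $|\arg\zeta-\theta|\leq\frac\pi2-\delta$ and $|\zeta|\geq M$, for fixed $|\theta|<\frac\pi4$ and $\delta>0$;
\item[(b)] $\zeta$ in a compact subset of $\re\zeta>-2$, $|\arg k|\leq\frac\pi4$ and $|k|\geq M$.
\end{itemize}

Both cases use the Riccati equation. Suppose $\psi''=(P^2+V)\psi$ on a real interval where $|V|\leq\sigma^2/2$, with $\sigma=\re P>0$. Then $\varpi=\psi'/\psi+P$ obeys $\varpi'=V+2P\varpi-\varpi^2$. On the circle $|\varpi|=\sigma/2$,
\be
\re(\bar\varpi\varpi')\geq\frac\sigma2\Big(-\frac{\sigma^2}2+\sigma^2-\frac{\sigma^2}4\Big)>0.\label{riccati}
\ee
Hence the condition $|\varpi|\leq\sigma/2$ propagates towards the left end of the interval.

In region (a), put $\lambda=\mu e^{-i\theta}/|\mu|$ and use the real coordinate $y/\lambda$ on the ray of lemma \ref{lem:rays}. The potential becomes $\lambda^2V$, and the spectral parameter becomes $P=\lambda p=\zeta e^{-i\theta}/|\mu|$. Thus $\sigma\geq|\zeta|\sin\delta/|\mu|$. The factors of $\mu$ cancel in the condition $|V|\leq\sigma^2/2$, which therefore holds for $|y|\geq L_0$ and $|\zeta|\geq M$ with $M$ independent of $\kappa$. The regular solution has $\varpi\to0$ at the horizon, so it is recessive at $L_0$. Lemma \ref{lem:local}, applied to the compact family $|\lambda|=1$, $|c|\leq1$, gives \eqref{gevrey}.

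In region (b), first use \eqref{liouville} with $c=1$. The spectral parameter is then $k$, the potential is $V+\zeta^2/f$, and the horizon lies at a finite value $y_h$. In terms of $r=y_h-y$ the potential is $(\zeta^2-1)/(4r^2)$ plus an even holomorphic function. As $k\to\infty$ at fixed $kr$, the normalised Frobenius series of the regular solution converges to $\sqrt{kr}\,I_{\zeta/2}(kr)$, uniformly in $\zeta$. So $|\varpi|\leq\sigma/2$ at $r=R/|k|$, for a large fixed $R$ and all large $|k|$. Between that point and $y=L_0$ the potential is $O(1+|k|^2/R^2)$, and \eqref{riccati} applies. Restoring the true values $c=1+O(k^{-2})$ and $p=k+O(k^{-1})$ changes $\varpi(L_0)$ by $O(1)$. The solution is therefore recessive, and \eqref{gevrey} follows again.

\section{Analytic structure of the stress-tensor sector}\label{sec:analytic}

Fix $\ell$ and set $\alpha=2\Delta+2\ell$. The Fourier coefficients of $G_\ell$ will turn out to be values of
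\be
H_\ell(\zeta)=\mathcal N_\ell\;\fp\int_0^\infty k^{2\ell+2}\,\Gt(\zeta,k)\,dk,\qquad\mathcal N_\ell=\frac{(-1)^\ell}{2\pi^2(2\ell+1)!}.\label{Hdef}
\ee
Here we study the inverse Laplace transform $\rho_\ell$ of $H_\ell$. In section \ref{sec:ope} we show that it is a constant multiple of $g_\ell$.

\subsection{Borel summation and decay}\label{sec:borel}

By section \ref{sec:nopoles} and the estimate in region (b), $H_\ell$ is holomorphic on a neighbourhood of the closed half-plane $\re\zeta\geq0$. For $\zeta>0$ and $|\theta|<\frac\pi4$, the same two facts allow us to rotate the contour:
\be
H_\ell(\zeta)=\mathcal N_\ell\,\zeta^{2\ell+3}\;\fp\int_0^{e^{-i\theta}\infty}\kappa^{2\ell+2}\,\Gt(\zeta,\kappa\zeta)\,d\kappa.
\ee
On this contour $|p|\geq|\zeta|\max(1,|\kappa|)$, so the remainder in \eqref{gevrey} is integrable when $4N>\alpha$. The formula therefore continues $H_\ell$ to all $\zeta$ in region (a). Taking $\theta$ close to $\pm\frac\pi4$, we find that for every $\vartheta<\frac\pi4$ the function $H_\ell$ is holomorphic in $S=\{|\arg\zeta|\leq\frac\pi2+\vartheta,\ |\zeta|\geq M\}$ for some $M$. In $S$, for all $4N>\alpha$,
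\begin{gather}
\Big|H_\ell(\zeta)-\sum_{m<N}h_m\,\zeta^{\alpha-1-4m}\Big|\leq C^{N+1}(4N)!\,|\zeta|^{\alpha-1-4N},\label{Hgevrey}\\
h_m=\mathcal N_\ell\,\Gamma(4m-2\nu)\;\fp\int_0^{e^{-i\theta}\infty}\kappa^{2\ell+2}\mu^{4m-2\nu}F_m(1-\mu^2)\,d\kappa.\label{hm}
\end{gather}
The last integral is independent of $\theta\in[-\frac\pi4,\frac\pi4]$.

Since $S$ has opening greater than $\pi$, Watson's theorem on Borel summation applies \cite{Hardy,Sokal}. Define $\rho_\ell(t)=\frac1{2\pi i}\int_{\partial S}e^{\zeta t}H_\ell(\zeta)\,d\zeta$, with the contour oriented upwards. The theorem says that \eqref{Hgevrey} has three consequences. The function $\rho_\ell$ is holomorphic for $|\arg t|<\vartheta$. Near $t=0$ it equals the convergent series\footnote{The non-integer leading power does not affect the standard proof. Hankel's formula gives the individual terms. Moving the arc of $\partial S$ to $|\zeta|=4N/|t|$ bounds the $N$th remainder by $|t|^{-\alpha}(C'|t|)^{4N}$.}
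\be
\rho_\ell(t)=t^{-\alpha}E_\ell(t),\qquad E_\ell(t)=\sum_{m\geq0}\frac{h_m\,t^{4m}}{\Gamma(4m+1-\alpha)}.\label{rho}
\ee
Finally, for large $\re\zeta$,
\be
H_\ell(\zeta)=\fp\int_0^\infty e^{-\zeta t}\rho_\ell(t)\,dt.\label{laplace}
\ee

We also know that $H_\ell$ is holomorphic near the compact set $\{\re\zeta\geq0,\ |\zeta|\leq2M\}$. Together with $S$, this neighbourhood covers a sector $|\arg(\zeta+\epsilon)|\leq\frac\pi2+\epsilon$ for some $\epsilon>0$. Moving the contour to the boundary of that sector gives
\be
|\rho_\ell(t)|\leq Ce^{-\epsilon\re t},\qquad|t|\geq1,\quad|\arg t|\leq\epsilon/2.\label{decay}
\ee
By analytic continuation, \eqref{laplace} then holds for all $\re\zeta>-\epsilon$. In particular it holds at every Matsubara frequency, including $\zeta=0$.

The same argument works at fixed real $k$. Use \eqref{liouville} with $c=0$, so that the spectral parameter is $\zeta$ and the potential is $V+k^2f$. This potential is bounded for $|y|\geq L_0$ on the rays of lemma \ref{lem:rays} with $\kappa=0$. Hence $\zeta^{-2\nu}\Gt(\zeta,k)$ satisfies the hypothesis of Watson's theorem. It has no singularities in $\re\zeta>0$, so its Borel transform grows more slowly than any exponential along the positive axis. The Borel sum of the $1/n$ expansion therefore exists and equals $\Gt(\zeta_n,k)$ for every $n\geq1$. At $k=0$ this proves the vanishing of the transseries parameters observed in \cite{AW}.

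\subsection{Continuation up to the bouncing points}

So far $E_\ell$ is known to be holomorphic near $t=0$ and for $|\arg t|<\frac\pi4$. It is a function of $t^4$. To reach all of $\mathcal D$ it therefore suffices to continue it along the segment $t=e^{-i\pi/4}s$, $0\leq s<\pi/\sqrt2$.

Comparing Taylor coefficients with \eqref{hm} and \eqref{rho} gives, for small $t$,
\be
\rho_\ell(t)=\mathcal N_\ell\,\partial_t^{2\ell+3}\bigg[t^{-2\nu-1}\;\fp\int_0^{e^{-i\pi/4}\infty}\kappa^{2\ell+2}\mu^{-2\nu}F(\mu t,1-\mu^2)\,d\kappa\bigg].
\ee
Split the integral at a large value of $|\kappa|$. On the outer part $\mu t$ is small for all $|t|\leq\pi$. The integrand is $\kappa^{\alpha-2}$ times a convergent power series in $\kappa^{-2}$ and $t$, so the finite part is holomorphic for $|t|<\pi$.

On the inner part, take any $L<\pi/(2\sqrt2)$ and use the coordinate $w$ of lemma \ref{lem:rays} with $\theta=\frac\pi4$. Apart from its double pole at the origin, the potential is holomorphic near $0\leq w\leq L$ for every $\kappa$ on the contour. By lemma \ref{lem:local}, $F(\mu e^{-i\pi/4}s,1-\mu^2)$ is jointly holomorphic in $(s,\kappa)$ near $0\leq s<2L$. The inner contour is compact, so its integral is holomorphic there too. Letting $L\to\pi/(2\sqrt2)$ shows that $E_\ell$ is holomorphic in $\mathcal D$.

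\section{Extracting the double-trace coefficients}\label{sec:ope}

\subsection{The Fourier series at each order in $x^2$}

We first derive the form of the OPE from \eqref{GE}. For real momenta, regions (a) and (b) cover all large $p$. Let $\chi(p)$ be a smooth cutoff that vanishes near $p=0$ and equals one for $p\geq1$. Then
\be
\Gt(|\zeta|,k)=\sum_{m<N}\chi(p)\,\Gamma(4m-2\nu)F_m(k^2/p^2)\,p^{2\nu-4m}+O\big((1+p)^{2\nu-4N}\big).\label{split}
\ee
The remainder contributes a $C^j$ function to \eqref{GE} when $4N>2\Delta+j$.

The $m$th term is smooth on $\mathbb R^4$ and homogeneous of non-integer degree at large $p$. Its Fourier transform on $\mathbb R^4$ decays rapidly at infinity, together with its derivatives. Up to a smooth function, that transform is $T_m$, which is $(\tau^2+x^2)^{2m-\Delta}$ times a polynomial of degree at most $m$ in $x^2/(\tau^2+x^2)$.

By Poisson summation, $G_E$ is smooth away from coincident points and $G_E-\sum_{m<N}T_m$ is $C^j$ near the origin. Taylor's theorem now gives \eqref{OPE} as an asymptotic expansion. The $T_m$ are the multi-stress-tensor terms. The two sectors contain different powers of $\tau$ because $2\Delta\notin\mathbb Z$.

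Next we show that, as distributions on $0<\tau<\pi$,
\be
G_\ell(\tau)=\frac1\pi\sum_nH_\ell(|\zeta_n|)\,e^{i\zeta_n\tau}.\label{Gl}
\ee
For the remainder in \eqref{split} with $4N>\alpha$, this follows by differentiating under the sum and the integral. The constant $\mathcal N_\ell$ comes from the angular average $\sin(kx)/(kx)$. For each of the other terms, insert a factor $p^{-s}$. The identity then holds for large $\re s$ by absolute convergence. Both sides are meromorphic in $s$ and regular at $s=0$, where the continued $k$ integral is the finite part in \eqref{Hdef}.

Since \eqref{laplace} holds for every $n$, the summation \eqref{poisson} applies to \eqref{Gl}:
\be
G_\ell(\tau)=\frac1\pi\,\fp\int_0^\infty\rho_\ell(t)\,\mathcal P(t,\tau)\,dt.\label{disp}
\ee
This is a dispersion relation of the kind studied in \cite{Barrat}, here with no undetermined constant and at every order in $x^2$. Its right-hand side is holomorphic in the strip $0<\re\tau<\pi$.

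\subsection{Separating the two sectors}

Let $0<\tau<\frac\pi2$, and choose the branch $0\leq\arg t\leq2\pi$. Take a small loop $\mathcal C$ that starts at $t=R>0$ and circles the origin anticlockwise. The finite part in \eqref{disp} equals
\be
\frac1{e^{-2\pi i\alpha}-1}\oint_{\mathcal C}t^{-\alpha}E_\ell(t)\,\mathcal P(t,\tau)\,dt+\int_R^\infty\rho_\ell(t)\,\mathcal P(t,\tau)\,dt.\label{loop}
\ee
Enlarge $\mathcal C$ to an ellipse with arbitrary real semi-axis $R$ and imaginary semi-axis $\frac\pi2$. This ellipse lies in $\mathcal D$. The deformation crosses only the poles of $\mathcal P$ at $t=\pm i\tau$, each of residue $\frac12$. Since $E_\ell(\pm i\tau)=E_\ell(\tau)$, their contribution to $G_\ell$ is
\be
\frac{-i\,(e^{-i\pi\alpha/2}+e^{-3i\pi\alpha/2})}{e^{-2\pi i\alpha}-1}\,\tau^{-\alpha}E_\ell(\tau)=\frac{\rho_\ell(\tau)}{2\sin(\pi\alpha/2)}.
\ee
The rest, which we call $D_\ell(\tau)$, is $1/\pi$ times \eqref{loop} evaluated on the ellipse. It is even in $\tau$ and holomorphic as long as $i\tau$ lies inside the ellipse. Comparison with \eqref{OPE} gives
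\be
\rho_\ell=2(-1)^\ell\sin(\pi\Delta)\,g_\ell,\qquad D_\ell(\tau)=\sum_qb_{q,\ell}\,\tau^{2q}.\label{identify}
\ee
Together with section \ref{sec:analytic}, this proves the continuation to \eqref{cutplane} and the decay of $g_\ell$.

To find $b_{q,\ell}$, differentiate $D_\ell$ at $\tau=0$ using $\partial_\tau^{2q}\mathcal P|_{\tau=0}=(-1)^q\partial_t^{2q}\coth t$, and shrink the loop again. The result is \eqref{mainint}.

Letting $R\to\infty$ shows that $D_\ell$ is holomorphic for $|\re\tau|<\frac\pi2$. The relation $D_\ell=G_\ell-g_\ell$ and evenness extend it to $\mathcal D\cap\{|\re\tau|<\pi\}$. Hence both series in \eqref{OPE} converge for $0<|\tau|<\beta/\sqrt2$. Every singularity of $g_\ell$ in the thermal strip is cancelled by $D_\ell$.

As a check, insert a single power $g_\ell=t^{-\alpha}$ in \eqref{mainint}. Write $\coth t=1+2\sum_{n\geq1}e^{-2nt}$ and use the functional equation of the Riemann zeta function $\zeta_R$. This gives
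\be
b_{q,\ell}=2\binom{-\alpha}{2q}\frac{\zeta_R(\alpha+2q)}{\beta^{\alpha+2q}},
\ee
which is the coefficient of $\tau^{2q}$ in the image sum $\sum_{j\neq0}|\tau+j\beta|^{-\alpha}$.

Integrating the OPE term by term therefore reproduces the divergent image series of \cite{BGP3}. As in section \ref{sec:warm}, doing so loses the constant term of $\coth t$. The lost contribution to $b_{0,\ell}$ is the regular part of the zero mode, which \cite{BGP3} computed from Heun functions. It obeys the sum rule
\be
\frac{H_\ell(0)}\beta=\frac{2(-1)^\ell\sin\pi\Delta}\beta\;\fp\int_0^\infty g_\ell(t)\,dt.\label{sumrule}
\ee

\subsection{A convergent series}

The map $u=\tanh t$ takes the strip $|\im t|<\frac\pi4$ onto the unit disk. The closed strip lies in $\mathcal D$, and $\tanh(t)/t$ has neither zeros nor poles there. So the function expanded in \eqref{rdef},
\be
Q_\ell(u)=\Big(\frac{\tanh t}t\Big)^{\alpha}\,t^\alpha g_\ell(t)\,\cosh^2t,
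\ee
is even and holomorphic in the disk. By \eqref{decay} it satisfies $|Q_\ell(u)|\leq C|1-u^2|^{\epsilon/2-1}$.

It follows that the $L^s$ norms of $Q_\ell$ on the circles $|u|=\text{const}<1$ are uniformly bounded for some $1<s\leq2$. By the Hausdorff--Young inequality, $\sum_j|r_{j,\ell}|^{s'}<\infty$, where $1/s+1/s'=1$. H\"older's inequality then gives
\be
\sum_{j>J}\frac{|r_{j,\ell}|}j=O\big(J^{-1/s'}\big).\label{tail}
\ee
In the variable $u$, the integral in \eqref{mainint} is
\be
\sum_{i=0}^qK_{q,i}\;\fp\int_0^1u^{-\alpha-2i-1}Q_\ell(u)\,du=\sum_{i=0}^qK_{q,i}\sum_{j\geq0}\frac{r_{j,\ell}}{2j-2i-\alpha}.
\ee
Only finitely many terms need the finite part, and \eqref{tail} justifies integrating the others term by term. This proves \eqref{mainsum} and its absolute convergence.

For example, the lowest double-trace coefficient is
\be
b_{0,0}=\frac{\sin\pi\Delta}\pi\sum_{j\geq0}\frac{r_{j,0}}{j-\Delta},
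\ee
where the first three numerators are
\be
r_{0,0}=a_{0,0},\qquad r_{1,0}=\Big(1-\frac{2\Delta}3\Big)a_{0,0},\qquad r_{2,0}=\Big(1-\frac{43\Delta}{45}+\frac{2\Delta^2}9\Big)a_{0,0}+a_{1,0}.
\ee

Finally, write the double-trace sector as $\sum_{n,J}\mathfrak b_{n,J}\,(\tau^2+x^2)^{n+J/2}\,C_J^{(1)}\big(\tau/\sqrt{\tau^2+x^2}\big)$. Orthogonality of the Gegenbauer polynomials gives the coefficient of $[\mathcal{OO}]_{n,J}$,
\be
\mathfrak b_{n,J}=\frac2\pi\sum_{q+\ell=n+J/2}b_{q,\ell}\int_0^\pi\cos^{2q}\!\varphi\;\sin^{2\ell+1}\!\varphi\;\sin\big((J+1)\varphi\big)\,d\varphi.
\ee
The first spinning coefficient is $\mathfrak b_{0,2}=(b_{1,0}-b_{0,1})/4$, that is,
\be
\mathfrak b_{0,2}=\frac{\sin\pi\Delta}{4\pi}\sum_{j\geq0}\frac1{j-1-\Delta}\Big(r_{j,1}-\frac{r_{j,0}}{j-\Delta}\Big).
\ee
At general temperature $b_{q,\ell}$ is multiplied by $(\pi/\beta)^{2\Delta+2q+2\ell}$.

\section{Outlook}\label{sec:outlook}

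For the AdS$_5$ black brane, the stress-tensor sector determines the whole thermal OPE through the convergent series \eqref{mainsum}. The KMS condition alone could not give this, because it permits adding a function of $x$. The horizon removes that freedom. It makes $H_\ell$ holomorphic at $\zeta=0$, so the zero mode is the continuation of the other Fourier coefficients. The bulk equation is needed to prove this, but it need not be solved to use the result.

Several points remain open. We have shown that the radius of convergence of $g_\ell$ is at least $\beta/\sqrt2$. The analyses of \cite{PSW,CLPV} indicate that this value is attained for $\ell=0$, but we have not proved it. The truncation error \eqref{tail} is a power of $J$ whose exponent we have not determined, and we have not compared the numerical efficiency of \eqref{mainsum} with that of Pad\'e methods. Our estimates hold at each order in $x^2$ and are not uniform in $\ell$. Integer values of $2\Delta$, where logarithms can occur, would need a limiting argument.

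Lemma \ref{lem:local} makes no reference to the black brane. For other planar backgrounds the main tasks would be to exclude poles as in section \ref{sec:nopoles} and to find an analogue of lemma \ref{lem:rays}. For conserved currents, hydrodynamic poles approach $\zeta=0$ at small $k$. We would then expect \eqref{decay} to be replaced by a power law, and it would be interesting to know whether \eqref{sumrule} survives.

\appendix

\section{Proof of lemma \ref{lem:local}}\label{app:local}

\paragraph{Dependence on the condition at $L$.}
After normalisation, a solution recessive at $L$ has the same value and derivative there as $e^{-Py}+re^{-2PL}e^{Py}$, for some $|r|\leq1$. Then $\Psi=e^{Py}\psi$ solves
\be
\Psi(y)=1+re^{-2P(L-y)}+\int_y^L\frac{1-e^{-2P(y'-y)}}{2P}\,V(y')\Psi(y')\,dy'.\label{volterra}
\ee
By Gronwall's inequality, $\Psi$ is bounded for $y\geq\text{const}/|P|$, uniformly in $r$ and in $\re P\geq1$.

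Rescale $y$ by $|P|$ and let $\re P\to\infty$ along any sequence on which $\arg P$ converges. The term containing $r$ is bounded and tends to zero pointwise. The term containing $U$ is $O(1/|P|)$. By dominated convergence and Gronwall's inequality, $\psi$ and its derivative converge locally in the rescaled variable to those of $\sqrt{2Py/\pi}\,K_\nu(Py)$. The two rescaled Frobenius solutions converge to those of the Bessel equation, because $2\nu\notin\mathbb Z$. Hence
\be
A_r=P^{1/2-\nu}(A_*+o(1)),\qquad B_r=P^{1/2+\nu}(B_*+o(1)),\qquad A_*\neq0,
\ee
uniformly in $r$ and $\im P$.

Set $\mathcal M_r=2\nu B_r/A_r$. The Wronskian of the solutions with parameters $0$ and $r$ is $2Pre^{-2PL}$ at $y=L$, and it is $A_0A_r(\mathcal M_r-\mathcal M_0)$ at $y=0$. In a half-plane $\re P\geq\sigma_0$ we therefore have
\be
|\mathcal M_0|\leq C|P|^{2\nu},\qquad|\mathcal M_r-\mathcal M_0|\leq C|P|^{2\nu}e^{-2L\re P}.\label{locality}
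\ee
At any fixed $y>0$, \eqref{volterra} with $r=0$ gives $\Psi=1+O(1/P)$ and $\Psi'=O(1)$. So for large $\re P$ this solution is also recessive at any fixed $L'<L$.

\paragraph{Complex dilation.}
Let $\mathcal M(P;\lambda)$ denote $\mathcal M_0$ for the potential $\lambda^2V(\lambda y)$, with $\lambda$ in a thin convex neighbourhood $\Omega$ of $[0,1]$. It is holomorphic in both variables and obeys \eqref{locality} uniformly. It is therefore the Laplace transform of a distribution $R_\lambda(s)$ supported in $s\geq0$. This distribution has a fixed finite order and depends holomorphically on $\lambda$.

For real $0<\lambda\leq1$, take the $r=0$ solution $\psi$ for the potential $V$ and parameter $P/\lambda$. Then $\psi(\lambda y)$ solves the dilated equation with parameter $P$, and it is recessive at $L$. By \eqref{locality},
\be
\mathcal M(P;\lambda)=\lambda^{2\nu}\mathcal M(P/\lambda;1)+O\big(|P|^{2\nu}e^{-2L\re P}\big).
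\ee
The inverse transform of the error is supported in $s\geq2L$. Thus $R_\lambda(s)=\lambda^{2\nu+1}R_1(\lambda s)$ for $s<2L$. Differentiating in $\lambda$ and continuing analytically gives
\be
\lambda\partial_\lambda R_\lambda=(s\partial_s+2\nu+1)R_\lambda,\qquad s<2L,\quad\lambda\in\Omega.\label{euler}
\ee

On $0<s<2L$ put $\mathcal F(\lambda,s)=s^{2\nu+1}R_\lambda(s)$. Then $(s\partial_s)^j\mathcal F=(\lambda\partial_\lambda)^j\mathcal F$. By Cauchy's formula, the order of the right-hand side as a distribution in $s$ is bounded independently of $j$. So $\mathcal F$ is smooth in $s$, and it is holomorphic in $\lambda\in\Omega$ at each $s$.

Now expand about $\lambda=0$. By \eqref{euler}, the coefficient of $\lambda^j$ in $R_\lambda$ is homogeneous of the non-integer degree $j-2\nu-1$ on $s<2L$. It is supported in $s\geq0$, so it equals $F^{(j)}$ times the finite-part distribution $s_+^{j-2\nu-1}$, for some constant $F^{(j)}$. Consequently $\mathcal F(\lambda,s)=F(\lambda s)$, where $F(s)=\sum_jF^{(j)}s^j$ converges near zero and continues to $s_1\Omega$ for every $s_1<2L$. This proves that $F$ is holomorphic near $[0,2L)$ and that $R_1=s_+^{-2\nu-1}F(s)$ for $s<2L$.

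\paragraph{The asymptotic estimate.}
Choose $s_0<2L$ inside the disk of convergence of $F$. The part of $R_1$ supported in $s\geq s_0$ has an exponentially small Laplace transform. Together with \eqref{locality} this gives, for $|\arg P|\leq\frac\pi2-\delta$,
\be
\mathcal M_r(P)=\fp\int_0^{s_0}e^{-Ps}s^{-2\nu-1}F(s)\,ds+O\big(e^{-s_0\re P/2}\big).
\ee
Expand $F$ to order $J$. Cauchy's estimates and the inequality $e^{-X}\leq J!\,X^{-J}$ give property 1.

The $F^{(j)}$ do not change when $L$ is decreased, since the $r=0$ solution remains recessive. They therefore depend only on the germ of $U$. For small $L$ we may take $\Omega$ to be a large disk, which gives property 2. Every step is uniform on compact families of potentials, and $\mathcal M_0$ is holomorphic in any parameters. This gives property 3. \qed

\section{Proof of lemma \ref{lem:rays}}\label{app:rays}

By conjugation we may take $\theta\geq0$. For $\theta=0$ the curve is the real interval $[0,1)$. Assume for now that $0<\theta\leq\frac\pi4$ and $\kappa\neq0$. Set
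\be
\eta=1/\kappa,\qquad z_*=(1+\eta^2)^{1/4},\qquad\varphi=\arg(1+\eta^2)\in(0,2\theta),
\ee
and let $\Sigma$ be the sector $-\frac\pi2<\arg(z/z_*)<0$. The only zero of $f$ in $\Sigma$ is $z=1$. The turning points $z_*$ and $-iz_*$ lie on the edges, and there are none inside.

On $\Sigma$ slit along $(0,1]$, define
\be
W(z)=\int\frac{\sqrt{\eta^2+f}}f\,dz,
\ee
normalised to vanish as $z\to0$ below the slit. The residue at $z=1$ is $-\eta/4$, so $W$ just below the slit exceeds $W$ just above it by $i\pi\eta/2$. In terms of $\omega=w/|\kappa|$, the curve solves $dz/d\omega=f/\sqrt{\eta^2+f}$. It starts into $\Sigma$ below the slit.

\paragraph{Values at the turning points.}
Define
\be
I(r)=z_*^3\int_0^r\frac{\sqrt{1-s^4}}{1-z_*^4s^4}\,ds,\qquad I_0=\int_0^1\frac{ds}{\sqrt{1-s^4}}.
\ee
For $0\leq r\leq1$ we have $W(z_*r)=I(r)-i\pi\eta/2$ and $W(-iz_*r)=-iI(r)$.

The quantity $\kappa I(1)=\int_0^{z_*}\sqrt{1+\kappa^2f}\,dz/f$ has $\kappa$-derivative $I_0/z_*$. As $\kappa\to0$ along its ray, it tends to $\int_0^{e^{i\pi/4}\infty}dz/f=\frac\pi4(1+i)$. Integrating in $\kappa$ gives
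\be
W(z_*)=\frac\pi4(1-i)\eta+Z,\qquad W(-iz_*)=\frac\pi4(1-i)\eta-iZ,\qquad Z=I_0\int_0^1\Big(1+\frac{\eta^2}{s^2}\Big)^{-1/4}ds.\label{corners}
\ee
Since $\arg\eta=\theta\leq\frac\pi4$ and $-\theta/2<\arg Z<0$, both values have negative imaginary part.

\paragraph{Values on the edges.}
As $r$ goes from $0$ to $1$, the point $1-z_*^4r^4$ moves on a straight line from $1$ to $-\eta^2$. So $\arg I'(r)$ increases from $\frac34\varphi$ to $\pi+\frac34\varphi-2\theta<\pi$. It follows that $\im W(z_*r)$ increases to a negative value. Also $\im W(-iz_*r)$ first decreases from zero, turns at most once, and ends at a negative value.

For $r>1$,
\be
\frac d{dr}W(z_*r)=-iY(r),\qquad\frac d{dr}W(-iz_*r)=Y(r),\qquad Y(r)=\frac{z_*^3\sqrt{r^4-1}}{z_*^4r^4-1}.
\ee
The denominator has argument in $(\varphi,2\theta)$, so $-\frac\pi2<\arg Y<0$. Thus $\im W$ decreases along both outer edges. We conclude that $\im W<0$ on all of $\partial\Sigma$, including $z=\infty$, except at the starting corner, where $W=0$.

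\paragraph{The curve reaches the horizon.}
On the slit $\im(dz/d\omega)<0$, so the curve can cross it only downwards. After $n$ crossings,
\be
W(z(\omega))=\omega+\frac{i\pi\eta}2\,n,\qquad\text{so that}\qquad\im W\geq0,\quad\re W+\im W\geq\omega.\label{trap}
\ee
The curve therefore never reaches $\partial\Sigma$, and $|W|\geq\omega/\sqrt2\to\infty$. Since $W$ is bounded outside any neighbourhood of $z=1$, the curve tends to $z=1$.

For $\kappa=0$ and $0<\theta<\frac\pi4$, use instead $W=e^{i\theta}\int dz/f$ on the slit sector $|\arg z|<\frac\pi4$. Its values on the two edges are $e^{i(\theta-\pi/4)}s$ and $e^{i\theta}(e^{i\pi/4}s-i\pi/2)$, with $0\leq s\leq\pi/(2\sqrt2)$. Again $\im W<0$ except at the starting corner, and the same argument applies. For $\kappa=0$ and $\theta=\frac\pi4$ the curve is the lower edge itself, with $w=s$. This proves part 1.

\paragraph{The uniform bound.}
Put $\xi=cf/v^2=1-\mu^2/v^2$. Direct differentiation gives
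\be
\frac{\partial_yh}h=-\frac1v\Big(\frac{3f}{2z}+z^3\xi\Big),\qquad f\partial_z\xi=f'\xi(1-\xi),\qquad f\partial_zv=\tfrac12f'\xi v.
\ee
Hence $v^2V$ is a polynomial in $z$, $1/z$ and $\xi$, with coefficients independent of $\kappa$. It is therefore enough to bound $|z|$, $|z|^{-1}$ and $|\mu^2/v^2|=|1+\kappa^2f|^{-1}$ uniformly on $|y|\geq L_0$.

For $\theta=0$ these bounds are immediate. Fix $0<\theta<\frac\pi4$. The point $z=1$ is a linearly attracting fixed point of the flow $dz/dw=e^{-i\theta}f/\sqrt{1+\kappa^2f}$. By part 1 and continuous dependence on $\kappa$, the bounds are uniform on compact ranges of $|\kappa|$, including $\kappa=0$.

It remains to treat $\eta\to0$. We use \eqref{trap}, noting that $\omega\geq|y|\geq L_0$.
\begin{itemize}
\item Near $z=0$ we have $|W|\leq C|z|+\pi|\eta|/2$, whereas $|W|\geq L_0/\sqrt2$ on the curve. This bounds $|z|^{-1}$.
\item At $z=-iz_*$ and at $z=\infty$, $\im W\to-I_0$, and $W$ is continuous there uniformly in $\eta$. Since $\im W\geq0$ on the curve, the curve avoids fixed neighbourhoods of both points.
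\item By \eqref{corners}, $\im W(z_*)\leq-\frac\pi{2\sqrt2}|\eta|\sin(\frac\pi4-\theta)$. The set near $z_*$ where $|\eta^2+f|\leq\varepsilon|\eta|^2$, with $\varepsilon\leq\frac12$, does not meet the slit. On it $|f|\geq|\eta|^2/2$, so $|W-W(z_*)|\leq C\varepsilon^{3/2}|\eta|$. For small fixed $\varepsilon$ we have $\im W<0$ on this set, and the curve avoids it.
\end{itemize}
Thus $|z|$ is bounded and $|1+\kappa^2f|\geq\varepsilon$ along the curve, which proves part 2. \qed

\end{document}
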